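\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{sublemma}{Lemma}[theorem]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\newtheorem*{maintheorem}{Main Theorem}
\newcommand{\MP}{\mathrm{MP}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Refl}{\operatorname{Refl}}
\newcommand{\Col}{\operatorname{Col}}
\newcommand{\of}{\subseteq}
\newcommand{\restrict}{\mathbin{\upharpoonright}}

\title{A strongly compact cardinal refutes the necessary maximality principle for proper forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
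The Necessary Maximality Principle for a class $\Gamma$ of forcing notions asserts that in every $\Gamma$-extension, any statement about a real that $\Gamma$-forcing can make permanently true is true already. For c.c.c.\ forcing, Hamkins and Woodin obtained it from a weakly compact cardinal, by a method compatible with much larger cardinals. I prove that the larger classes behave in the opposite way. If there is a strongly compact cardinal, then the principle is false for proper, semiproper, stationary-set-preserving and $\omega_1$-preserving forcing. Martin's Maximum refutes these four principles, and the one for cardinal-preserving forcing as well. The first three are also false if there is no inner model with a Woodin cardinal. The main new idea is that stationary reflection produces a single ladder system having a copy in every ground. Usuba's question, whether the principle for unrestricted forcing is compatible with a supercompact cardinal, remains open.
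\end{abstract}

\section{The Necessary Maximality Principles}

According to the Maximality Principle of Hamkins \cite{H}, the universe has already undergone every irreversible change that forcing can make. The principle grew out of an idea of Chalons, and a version of it was found independently by Stavi and V\"a\"an\"anen \cite{SV}. It has a form for each definable class $\Gamma$ of forcing notions, the definition of $\Gamma$ being reinterpreted in each model. Call a statement \emph{$\Gamma$-necessary} if it holds in every extension by forcing in $\Gamma$, and \emph{$\Gamma$-forceably necessary} if some forcing in $\Gamma$ makes it $\Gamma$-necessary.

\medskip\noindent\textbf{Maximality Principle} ($\MP_\Gamma(\R)$). \textsl{Every $\Gamma$-forceably necessary statement with a real parameter is true.}

\medskip\noindent\textbf{Necessary Maximality Principle} ($\Box\MP_\Gamma(\R)$). \textsl{The scheme $\MP_\Gamma(\R)$ holds in every extension by forcing in $\Gamma$, for all the reals of that extension.}

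\medskip
I omit the subscript when $\Gamma$ is the class of all forcing notions. Hamkins showed that $\Box\MP(\R)$ is very strong. He ended his paper by asking for an analysis of the restricted principles and their necessary forms, among them those for forcing that preserves cardinals, $\omega_1$ or stationary sets.

Let me recall what has been learned since. Woodin proved $\Box\MP(\R)$ consistent relative to $\mathrm{AD}_\R+{}$``$\Theta$ is regular'' (see \cite{HW}). Usuba's theorems \cite{U1,U2} show that it is incompatible with an extendible cardinal, because such a cardinal implies that the universe has a least ground. A supercompact cardinal does not imply this, and Usuba asked whether one can coexist with $\Box\MP(\R)$. For c.c.c.\ forcing, Hamkins and Woodin \cite{HW}, building on work of Leibman \cite{L}, proved the necessary principle equiconsistent with a weakly compact cardinal. They obtain it by set forcing, which does no harm to larger strongly compact or supercompact cardinals. For the classes in between, much is known about the principles without the $\Box$ (see \cite{IT,GL}), but I know of no comparable published result about the necessary forms. The following theorem answers Usuba's question negatively for these classes.

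\begin{maintheorem}
Let $\Gamma$ be the class of proper, semiproper, stationary-set-preserving or $\omega_1$-preserving forcing notions.
\begin{enumerate}
\item If there is a strongly compact cardinal, then $\Box\MP_\Gamma(\R)$ is false. Indeed, $\MP_\Gamma(\R)$ fails after adding a single Cohen real.
\item The same conclusion follows from Martin's Maximum, and in this case $\Gamma$ may also be the class of cardinal-preserving forcing notions.
\item For the first three classes, the same conclusion holds if there is no inner model with a Woodin cardinal.
\end{enumerate}
\end{maintheorem}

Here, \emph{stationary-set-preserving} refers to subsets of $\omega_1$. Thus the principle for proper forcing fails both in small universes and in large ones. One should also compare the theorem with the fact that $\MP(\R)$, for unrestricted forcing, always survives the addition of Cohen reals \cite[Theorem 10]{HW}.

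One statement serves as the counterexample throughout. For $c\in2^\omega$, let $\varphi(c)$ be the assertion
\begin{quote}\sl
The universe is not of the form $W[c]$, where $W$ is a ground and $c$ is Cohen-generic over $W$.
\end{quote}
This is false just after one has added $c$ as a Cohen real. So the task is to make it permanently true. Using a Cohen real as the troublesome parameter goes back to Leibman \cite{L}, and it is well known how to code information about a real into a club, relative to a ladder system \cite{M,CV}. The difficulty is that only a model containing the ladder system can read the code. The model $W$ that must read it is a ground of some unknown later extension, and may have very little in common with the present universe. I shall overcome this by finding one ladder system that every such $W$ can use.

\section{A Ladder System in Every Ground}

A \emph{ground} of $V$ is an inner model of ZFC of which $V$ is a set forcing extension. The \emph{mantle} $\M$ is the intersection of all the grounds. I will use the following results.

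\begin{fact}\label{grounds}\
\begin{enumerate}
\item {\rm(Laver, Woodin; see \cite{FHR})} The grounds form a uniformly definable family $W_r$, indexed by sets $r$.
\item {\rm(Usuba \cite{U1})} For every set $I$, there is a ground included in $\bigcap_{r\in I}W_r$. The mantle satisfies {\rm ZFC} and is unchanged by set forcing.
\item {\rm(See \cite[Lemma 15.43]{J})} If $T$ is a ground of $V$ and $T\of U\of V$ for a model $U$ of {\rm ZFC}, then $T$ is a ground of $U$.
\end{enumerate}
\end{fact}

By the first item, $\varphi(c)$ is expressible in the language of set theory. The second and third together show that
\begin{equation}\label{down}
\text{every ground of a forcing extension of $V$ includes a ground of $V$.}\tag{$*$}
\end{equation}
I will also use two standard preservation facts. First, after $\delta$-c.c.\ forcing, for $\delta$ regular and uncountable, every club in an ordinal of cofinality at least $\delta$ includes a club from the ground model. Second, proper forcing preserves stationary sets of countable sets, and hence stationary sets of ordinals of cofinality $\omega$.

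It is convenient to regard ladders as functions. A \emph{ladder} on a limit ordinal $\beta$ is a continuous, nondecreasing, unbounded function from $\beta$ to $\omega$. For example, if $C$ is cofinal in $\beta$ with order type $\omega$, then $\alpha\mapsto|C\cap\alpha|$ is a ladder. A \emph{ladder system} is a function $H$ assigning a ladder $H_\beta$ to each $\beta$ in some set of limit ordinals. It is a ladder system \emph{on $\mu$} if $\mu$ is an uncountable regular cardinal and $\dom H$ is a stationary subset of $\mu$.

Ladder systems can be pulled back along normal functions, that is, along functions that are strictly increasing and continuous. If $g$ is a normal function from $\mu$ to the ordinals, let $g^*H$ be the ladder system defined by
$$(g^*H)_\beta=H_{g(\beta)}\circ(g\restrict\beta)$$
for those limit ordinals $\beta<\mu$ with $g(\beta)\in\dom H$. Note that $e^*(g^*H)=(g\circ e)^*H$.

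Let $h$ be a ladder system on $\mu$. An inner model $T$ \emph{realizes} $h$ if $h=g^*H$ for some ladder system $H\in T$ and some normal function $g$ on $\mu$. The function $g$ need not belong to $T$, and so $T$ may be quite unaware of $h$. Call $h$ \emph{ubiquitous} if every ground realizes it.

For $\kappa\geq\omega_2$, let $\Refl(\kappa)$ assert that whenever $\delta\geq\kappa$ is regular and $S\of\delta$ is a stationary set of ordinals of cofinality $\omega$, then $S$ \emph{reflects}: there is $\eta<\delta$ of uncountable cofinality such that $S\cap\eta$ is stationary in $\eta$.

\begin{theorem}\label{ubiquitous}
If $\Refl(\kappa)$ holds, then there is a ubiquitous ladder system on some $\mu<\kappa$.
\end{theorem}

\begin{proof}
I first show that each ground $T$ realizes some ladder system on a cardinal below $\kappa$. Let $S$ be the class of ordinals having cofinality $\omega$ in $T$. If $\delta$ is an uncountable regular cardinal larger than a forcing leading from $T$ to $V$, then $S\cap\delta$ is stationary in $T$ and remains so in $V$. Working in $V$, we may therefore let $\eta$ be the least ordinal of uncountable cofinality in which $S\cap\eta$ is stationary. Let $\mu=\cof(\eta)$, fix a normal cofinal function $g:\mu\to\eta$, and choose a ladder system $H\in T$ with domain $S\cap\eta$.

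The domain of $h=g^*H$ is a stationary subset of $\mu$, consisting of ordinals of cofinality $\omega$. If it reflected at some $\gamma<\mu$, then $S$ would be stationary in $g(\gamma)$, contrary to the minimality of $\eta$. So it does not reflect, and $\Refl(\kappa)$ gives $\mu<\kappa$. Thus $T$ realizes a ladder system on a cardinal below $\kappa$.

The point now is that there is only a set of such ladder systems. Suppose that none of them is ubiquitous, and choose for each one an index of a ground that does not realize it. By Fact \ref{grounds}, some ground $T$ is included in all the chosen grounds. Any ladder system realized by $T$ is realized by every larger model. So $T$ realizes no ladder system on a cardinal below $\kappa$, contrary to what we just proved.
\end{proof}

The use of reflection to limit how far an inner model can be from $V$ is familiar from Woodin's HOD dichotomy and from Goldberg's proof of it from a strongly compact cardinal \cite{G}. Those arguments need the inner model to recognize the stationary sets of $V$, which a ground need not do. Here the directedness of the grounds is used instead.

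\begin{corollary}\label{sources}
There is a ubiquitous ladder system if there is a strongly compact cardinal, or if the mantle is a ground. Under Martin's Maximum, there is one on $\omega_1$.
\end{corollary}

\begin{proof}
A strongly compact cardinal $\kappa$ satisfies $\Refl(\kappa)$, by the following well-known argument. Given $\delta$ and $S$, take $j:V\to M$ with critical point $\kappa$ and $\eta=\sup j[\delta]<j(\delta)$. The ordinal $\eta$ has uncountable cofinality. Since $j$ is continuous at ordinals of cofinality $\omega$, the preimage of any club in $\eta$ is unbounded in $\delta$ and closed under $\omega$-limits, and so meets $S$. Thus $j(S)$ reflects at $\eta$ in $M$, and $S$ reflects by elementarity.

Martin's Maximum implies $\Refl(\omega_2)$ by \cite{FMS}, and in this case the cardinal $\mu$ of Theorem \ref{ubiquitous} must be $\omega_1$.

Finally, suppose that the mantle is a ground. For a large enough regular $\delta$, the ordinals below $\delta$ of cofinality $\omega$ in $\M$ form a stationary set. Any ladder system in $\M$ with this domain belongs to every ground, and so is ubiquitous.
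\end{proof}

\section{Failure of the Principles}

Let me say that $\Gamma$ is \emph{intermediate} if, in every forcing extension, it includes the proper forcing notions and consists of stationary-set-preserving ones. The proper, semiproper and stationary-set-preserving classes are all intermediate.

\begin{theorem}\label{failure}
Suppose there is a ubiquitous ladder system on $\mu$, and let $c$ be a Cohen real over $V$. Then $\varphi(c)$ is $\Gamma$-forceably necessary over $V[c]$, and so $\MP_\Gamma(\R)$ fails there, in each of the following cases:
\begin{enumerate}
\item $\Gamma$ is intermediate.
\item $\Gamma$ is the class of $\omega_1$-preserving forcing notions.
\item $\Gamma$ is the class of cardinal-preserving forcing notions, and $\mu=\omega_1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose $h$ is a ladder system on $\omega_1$. Say that a club $D\of\omega_1$ is \emph{homogeneous} for $h$ and $c$ if, whenever $\beta\in\dom h$ is a limit point of $D$, the function $c\circ h_\beta$ is constant on a final segment of $D\cap\beta$. I will show how to add such a club, and then show that it makes $\varphi(c)$ permanently true.

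The first lemma is a form of the known forcing against Moore's principle $\mho$, with finite conditions in the style of Baumgartner's club forcing (compare \cite{M,AM}). I include a proof for completeness.

\begin{sublemma}\label{club}
Suppose $h$ is a ladder system on $\omega_1$, $c\in2^\omega$ and $A\of\omega_1$ is stationary. Then there is an $\omega_1$-preserving forcing $\Q_A$ of size $\aleph_1$ adding a club $D\of A$ that is homogeneous for $h$ and $c$. If $A=\omega_1$, then $\Q_A$ is proper.
\end{sublemma}

\begin{proof}
By enlarging $h$, we may assume it is defined at every countable limit ordinal. Write $k_\beta=c\circ h_\beta$. Since $h_\beta$ is continuous and takes finite values, for each limit $\alpha<\beta$ the function $k_\beta$ is constant on some interval $(\gamma,\alpha]$ with $\gamma<\alpha$.

A condition is a triple $p=(a_p,b_p,\pi_p)$ such that:
\begin{itemize}
\item $a_p$ is a finite subset of $A$;
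\item $b_p$ is a finite set of intervals $(\alpha,\alpha']$ of countable ordinals, each disjoint from $a_p$;
\item $\pi_p$ is a function defined on some of the limit ordinals $\beta\in a_p$. Its value $\pi_p(\beta)=(\gamma,i)$ satisfies $\gamma<\beta$ and $i\in2$, and $k_\beta(\zeta)=i$ for all $\zeta\in a_p\cap(\gamma,\beta)$.
\end{itemize}
I call $\pi_p(\beta)$ the \emph{promise} at $\beta$. Conditions are ordered by reverse inclusion in each coordinate. Let $D$ be the union of the sets $a_p$ for $p$ in the generic filter.

We can add to $a_p$ any sufficiently large member of $A$, so $D$ is unbounded. If $\alpha\notin a_p$ is a limit ordinal, we can add an interval $(\gamma,\alpha]$ to $b_p$, so $D$ is closed. If a limit ordinal $\beta\in a_p$ has no promise, we can give it one by taking $\gamma$ above $a_p\cap\beta$, so $D$ is homogeneous.

Let $M\prec H_\theta$ be countable, with $\theta$ large, $h,c,\Q_A\in M$ and $\delta=M\cap\omega_1\in A$. It remains to show that every $p\in\Q_A\cap M$ has an $M$-generic extension. There is $i\in2$ such that every club $C\of\omega_1$ in $M$ has an element $\xi<\delta$ with $k_\delta(\xi)=i$. Otherwise, two clubs in $M$ would be disjoint below $\delta$. Form $q$ from $p$ by adding $\delta$ to $a_p$, with the promise $(\gamma,i)$, where $\gamma<\delta$ is above $a_p$.

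To see that $q$ is $M$-generic, suppose that $\mathcal D\in M$ is dense and $r\leq q$ is in $\mathcal D$. I must find a member of $\mathcal D\cap M$ compatible with $r$. As $\delta\in a_r$, each interval in $b_r$ lies entirely below or entirely above $\delta$. Let $\bar r$ consist of $a_r\cap\delta$, the intervals of $b_r$ below $\delta$, and $\pi_r\restrict\delta$. Choose $\gamma_0<\delta$ above all the ordinals mentioned in $\bar r$, and so large that $k_\beta$ is constant on $(\gamma_0,\delta]$ for each $\beta>\delta$ in $\dom\pi_r$.

The model $M$ contains a continuous chain $\langle N_\xi\mid\xi<\omega_1\rangle$ of countable elementary submodels of $H_{\omega_2}$ with $\Q_A,\mathcal D\in N_0$ and with $N_\xi\cap\omega_1=\xi$ for a club of $\xi$. By the choice of $i$, there is such a $\xi$ with $\gamma_0<\xi<\delta$ and $k_\delta(\xi)=i$. Choose $\gamma_1\in[\gamma_0,\xi)$ so that $k_\delta$ has the constant value $i$ on $(\gamma_1,\xi]$.

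The condition $r$ witnesses that there is $s\in\mathcal D$ with $s\leq\bar r$ such that every point of $a_s\setminus a_{\bar r}$ is above $\gamma_1$. Since $\bar r,\gamma_1\in N_\xi$, there is such an $s$ in $N_\xi\of M$. Its new points lie in $(\gamma_1,\xi)$.

I claim that the coordinatewise union of $s$ and $r$ is a condition. Because $s$ extends $\bar r$ and lies below $\delta$, the requirements on intervals are met, and so are the promises at ordinals below $\delta$. The promise at $\delta$ is kept, since $k_\delta$ has value $i$ at the new points. Finally, consider a promise $\pi_r(\beta)=(\gamma',i')$ with $\beta>\delta$. If $\gamma'\geq\delta$, it does not concern the new points. If $\gamma'<\delta$, then $k_\beta(\delta)=i'$, as $\delta\in a_r$. So $k_\beta$ has value $i'$ throughout $(\gamma_0,\delta]$, and this promise is kept too. Thus $s$ is compatible with $r$.
\end{proof}

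\begin{sublemma}\label{read}
Suppose that in a model $V_1$, the ladder system $h$ on $\omega_1$ is ubiquitous and $c\in2^\omega$. Let $V'$ be a forcing extension of $V_1$ with the same $\omega_1$, in which $\dom h$ is stationary and there is a club $D$ homogeneous for $h$ and $c$. Then $\varphi(c)$ holds in $V'$.
\end{sublemma}

\begin{proof}
Suppose that $V'=W[c]$, with $c$ Cohen-generic over the ground $W$. By \eqref{down}, $W$ includes a ground of $V_1$. So $h=g^*H$ for some $H\in W$ and some normal function $g\in V_1$ on $\omega_1$. In $V'$, the supremum $\eta$ of the range of $g$ has cofinality $\omega_1$, and $g[D]$ is a club in $\eta$. Since Cohen forcing is c.c.c., there is a club $E\of\eta$ in $W$ with $E\of g[D]$.

Now $g^{-1}[E]$ is a club in $\omega_1$ included in $D$, so it has a limit point $\beta\in\dom h$. The set
$$X=\{\,H_{g(\beta)}(\alpha)\mid\alpha\in E\cap g(\beta)\,\}$$
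belongs to $W$, being defined from $H$, $E$ and the single ordinal $g(\beta)$. It is infinite, because $E\cap g(\beta)$ is unbounded in $g(\beta)$. On the other hand,
$$X=\{\,h_\beta(\zeta)\mid\zeta\in g^{-1}[E]\cap\beta\,\}\of h_\beta[D\cap\beta].$$
As $h_\beta$ is nondecreasing, it takes only finitely many values on any bounded subset of $\beta$. So the homogeneity of $D$ implies that $c$ is constant on a cofinite subset of $X$. But a Cohen real over $W$ takes both values on every infinite set in $W$, a contradiction.
\end{proof}

We can now prove the theorem. Let $h^0$ be a ubiquitous ladder system on $\mu$ in $V$. Its domain remains stationary in $V[c]$. If $\mu>\omega_1$, let $V_1$ be an extension of $V[c]$ by $\Col(\omega_1,\mu)$, as computed in $V[c]$. If $\mu=\omega_1$, let $V_1=V[c]$. This forcing is proper, so in $V_1$ the ordinal $\mu$ has cofinality $\omega_1$ and $\dom h^0$ is still stationary in it. Choose a normal cofinal function $e:\omega_1\to\mu$ in $V_1$, and let $h=e^*h^0$. This is a ladder system on $\omega_1$. It is ubiquitous in $V_1$: by \eqref{down}, every ground of $V_1$ contains a ladder system $H$ with $h^0=g^*H$ for some normal $g$, and then $h=(g\circ e)^*H$.

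In case 1, force over $V_1$ with $\Q_{\omega_1}$. The whole forcing over $V[c]$ is proper, and so lies in $\Gamma$. The set $\dom h$ remains stationary in this extension and in every further $\Gamma$-extension. So $\varphi(c)$ holds in all of them, by Lemma \ref{read}.

In cases 2 and 3, force instead with $\Q_{\dom h}$. The whole forcing over $V[c]$ preserves $\omega_1$. If $\mu=\omega_1$, then it has size $\aleph_1$ and so preserves all cardinals. Now $\dom h$ includes a club, and it is therefore stationary in every further $\omega_1$-preserving extension. Once again Lemma \ref{read} shows that $\varphi(c)$ has become $\Gamma$-necessary.

Since $\varphi(c)$ is false in $V[c]$, the principle $\MP_\Gamma(\R)$ fails there.
\end{proof}

Cohen forcing belongs to each of these classes. So Corollary \ref{sources} and Theorem \ref{failure} prove statements 1 and 2 of the Main Theorem. Read in the other direction, the argument gives outright consequences of the principles.

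\begin{corollary}
Suppose $\Box\MP_\Gamma(\R)$ holds, where $\Gamma$ is intermediate or is the class of $\omega_1$-preserving forcing notions. Then arbitrarily large regular cardinals have nonreflecting stationary sets of ordinals of cofinality $\omega$. Also, the mantle is not a ground.
\end{corollary}

In particular, none of these principles can be obtained by set forcing over a model having no proper grounds, whatever large cardinals it contains, since that model would be the mantle of the extension.

\section{Strength of the Principles}

I turn now to small universes. The relevant property of them is weak covering.

\begin{theorem}\label{covering}
Suppose that $(\lambda^+)^\M=\lambda^+$ for all sufficiently large singular cardinals $\lambda$ of cofinality $\omega$. If $c$ is a Cohen real over $V$ and $\Gamma$ is intermediate, then $\MP_\Gamma(\R)$ fails in $V[c]$.
\end{theorem}

The hypothesis gives ladders in the mantle, but their length may be an ordinal $\rho$ that is uncountable and regular there. So Theorem \ref{failure} does not apply directly. I will instead record the bits of $c$ by comparing progress along two such ladders, adapting Moore's coding method \cite{M}.

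\begin{proof}
Work in $V[c]$, which has the same mantle, cardinals and cofinalities as $V$. For ordinals $\mu$ and $\rho$, let $S(\mu,\rho)$ be the set of $\beta<\mu$ having cofinality $\rho$ in $\M$.

\begin{sublemma}\label{two}
There are an ordinal $\rho$ of cofinality $\omega$ and uncountable successor cardinals $\mu_1<\mu_2$ such that $S_1=S(\mu_1,\rho)$ and $S_2=S(\mu_2,\rho)$ are stationary. Moreover, $\M$ contains a sequence $\langle A_\alpha\mid\alpha<\mu_1\rangle$ of disjoint subsets of $S_1$, infinitely many of which are stationary.
\end{sublemma}

\begin{proof}
Let $\lambda$ be as in the hypothesis, and let $C$ be a club in $\lambda^+$. Choose a limit point $\eta$ of $C$ of cofinality $\omega_1$. The cofinality of $\eta$ in $\M$ is at most $\lambda$, and it cannot be $\lambda$, which has cofinality $\omega$. So $\M$ has a club in $\eta$ of order type less than $\lambda$. Some limit point of this club lies in $C$ and has cofinality $\omega$, and its cofinality in $\M$ is less than $\lambda$. Since $C$ was arbitrary and the club filter on $\lambda^+$ is $\lambda^+$-complete, there is a least $\rho(\lambda)<\lambda$ of cofinality $\omega$ such that $S(\lambda^+,\rho(\lambda))$ is stationary.

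The function $\lambda\mapsto\rho(\lambda)$ is not one-to-one. If it were, we could choose large cardinals $\lambda_0<\lambda_1<\cdots$ such that $\rho(\lambda)<\lambda_n$ always implies $\lambda<\lambda_{n+1}$. Their supremum $\lambda$ would violate $\rho(\lambda)<\lambda$. So choose $\lambda<\lambda'$ with the same value $\rho$, and let $\mu_1=\lambda^+$ and $\mu_2=(\lambda')^+$.

For the last assertion, use an Ulam matrix. Choose in $\M$ a sequence of injections $e_\beta:\beta\to\lambda$ for $\beta<\mu_1$, and let
$$A_{\alpha,\nu}=\{\,\beta\in S_1\mid\alpha<\beta\text{ and }e_\beta(\alpha)=\nu\,\}.$$
For each $\alpha<\mu_1$ there is $\nu<\lambda$ with $A_{\alpha,\nu}$ stationary, and some single $\nu$ works for $\mu_1$ many $\alpha$. For this $\nu$, the sets $A_\alpha=A_{\alpha,\nu}$ are as required.
\end{proof}

Let $B_0,B_1,\ldots$ be the first $\omega$ many stationary sets on the sequence $\langle A_\alpha\mid\alpha<\mu_1\rangle$. Choose in $\M$ a sequence of nondecreasing unbounded functions $H_\beta:\beta\to\rho$, for $\beta\in S_2$; note that $S_1\of S_2$. By a \emph{point} I mean an element of $\mu_1\times\mu_2$. If $(\beta_1,\beta_2)\in B_n\times S_2$, then a point $(\alpha_1,\alpha_2)\in\beta_1\times\beta_2$ is \emph{correct for} $(\beta_1,\beta_2)$ if
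$$H_{\beta_1}(\alpha_1)<H_{\beta_2}(\alpha_2)\iff c(n)=1.$$

\begin{sublemma}\label{race}
There is a proper forcing adding normal cofinal functions $f_1:\omega_1\to\mu_1$ and $f_2:\omega_1\to\mu_2$ such that, writing $f(\xi)=(f_1(\xi),f_2(\xi))$, the following hold for every $n$:
\begin{enumerate}
\item If $\xi$ is a limit ordinal and $f(\xi)\in B_n\times S_2$, then $f(\zeta)$ is correct for $f(\xi)$ for all sufficiently large $\zeta<\xi$.
\item The set of $\xi$ with $f(\xi)\in B_n\times S_2$ is stationary.
\end{enumerate}
\end{sublemma}

\begin{proof}
Let $\PP$ consist of the sequences of points of countable successor length that are normal in each coordinate and satisfy statement 1 on their domain. Order them by end-extension. Any condition can be extended by any point exceeding its last point in both coordinates.

To prove properness, fix a regular $\chi$ with the power set of $\PP$ in $H_\chi$. Let $M\prec H_\theta$ be countable, where $\theta$ is large and $\PP,\mu_1,\mu_2,H_\chi\in M$, and let $\beta_i=\sup(M\cap\mu_i)$. Given $p_0\in\PP\cap M$, I will build a descending sequence of conditions $p_k\in M$ meeting every dense set in $M$. Their points will then converge to $(\beta_1,\beta_2)$. If $(\beta_1,\beta_2)$ lies in no $B_n\times S_2$, then any such sequence will do, for adding this point at the end of $\bigcup_kp_k$ gives an $M$-generic condition. Suppose instead that $(\beta_1,\beta_2)\in B_n\times S_2$. The same conclusion follows if every point added after $p_0$ is correct for $(\beta_1,\beta_2)$.

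So suppose we have $p_k\in M$ and a dense set $\mathcal D\in M$. Choose in $M$ a sequence $\langle X_\alpha\mid\alpha<\mu_2\rangle$ of countable elementary submodels of $H_\chi$ with $\alpha,p_k,\mathcal D,\PP,\mu_1,\mu_2\in X_\alpha$. When $\alpha\in M$, we have $X_\alpha\of M$.

If $c(n)=1$, use the regularity of $\mu_2>\mu_1$ to find $\gamma\in M\cap\mu_1$ such that $X_\alpha\cap\mu_1\of\gamma$ for unboundedly many $\alpha<\mu_2$. Those such $\alpha$ in $M$ are cofinal in $\beta_2$, so we may pick one with $H_{\beta_2}(\alpha)>H_{\beta_1}(\gamma)$. Inside $X_\alpha$, extend $p_k$ by a point whose second coordinate is above $\alpha$, and then extend further to a condition $p_{k+1}\in\mathcal D$. Each new point has first coordinate below $\gamma$ and second coordinate above $\alpha$, and so it is correct.

If $c(n)=0$, find $\gamma\in M\cap\mu_2$ such that $X_\alpha\cap\mu_2\of\gamma$ for all $\alpha<\mu_1$. Pick $\alpha\in M\cap\mu_1$ with $H_{\beta_1}(\alpha)\geq H_{\beta_2}(\gamma)$. Inside $X_\alpha$, extend $p_k$ by a point whose first coordinate is above $\alpha$, and then extend into $\mathcal D$. Again every new point is correct. So $\PP$ is proper.

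The union $f$ of the generic filter is cofinal in each coordinate. Since $\mu_1$ still has uncountable cofinality, $f$ has length $\omega_1$. Statement 1 holds by the definition of $\PP$.

For statement 2, I claim first that before the forcing, the countable sets $x\of\mu_2$ with $(\sup(x\cap\mu_1),\sup x)\in B_n\times S_2$ form a stationary set. Given $F:[\mu_2]^{<\omega}\to\mu_2$, choose $\beta_2\in S_2$ above $\mu_1$ and closed under $F$, and a countable cofinal set $y\of\beta_2$. For a club of $\beta_1<\mu_1$, the closure of $y\cup\beta_1$ under $F$ meets $\mu_1$ in exactly $\beta_1$. Choose such a $\beta_1\in B_n$ and a countable cofinal set $z\of\beta_1$. The closure of $y\cup z$ under $F$ is then a set $x$ of the desired kind. By properness, these sets remain stationary in the extension. There, for a club of countable $x\of\mu_2$, the set $\xi=x\cap\omega_1$ is an ordinal and $f(\xi)=(\sup(x\cap\mu_1),\sup x)$. Statement 2 follows.
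\end{proof}

I claim that this forcing makes $\varphi(c)$ $\Gamma$-necessary. Let $V'$ be any further extension by stationary-set-preserving forcing, and suppose that $V'=W[c]$ with $c$ Cohen-generic over the ground $W$. Note that $\M\of W$.

A set $A_\alpha$ is stationary in $\mu_1$ in $V'$ exactly when it was stationary in $V[c]$. Indeed, if it was stationary, then it stays so after the proper forcing $\PP$, and its preimage under $f_1$ is a stationary subset of $\omega_1$, which remains stationary in $V'$. Since $V'$ is a c.c.c.\ extension of $W$, these two models agree about which $A_\alpha$ are stationary. Hence the sequence $\langle B_n\mid n<\omega\rangle$ belongs to $W$.

Also, $\mu_1$ and $\mu_2$ have cofinality $\omega_1$ in $W$. Choose normal cofinal functions $f'_i:\omega_1\to\mu_i$ in $W$. They agree with $f_1$ and $f_2$ on a club, and hence on a club $E\in W$. By statement 2, for each $n$ there is a limit point $\xi$ of $E$ with $(f'_1(\xi),f'_2(\xi))\in B_n\times S_2$. By statement 1, for any such $\xi$, we have $c(n)=1$ if and only if
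$$H_{f'_1(\xi)}(f'_1(\zeta))<H_{f'_2(\xi)}(f'_2(\zeta))\quad\text{for all sufficiently large }\zeta\in E\cap\xi.$$
This defines $c$ inside $W$, a contradiction. So $\varphi(c)$ is $\Gamma$-forceably necessary over $V[c]$, although it is false there.
\end{proof}

\begin{corollary}
If $\Gamma$ is intermediate and $\MP_\Gamma(\R)$ holds after adding a Cohen real, then there is an inner model with a Woodin cardinal.
\end{corollary}

\begin{proof}
Jensen and Steel \cite{JS} proved that if there is no inner model with a Woodin cardinal, then there is a definable inner model $K$, unchanged by set forcing, with $(\lambda^+)^K=\lambda^+$ for every singular cardinal $\lambda$. Their hypothesis passes to every ground, and so each ground has the same $K$. Thus $K\of\M$, and Theorem \ref{covering} applies.
\end{proof}

This completes the proof of the Main Theorem.

Let me finish with what I have not been able to prove. The method does not settle Usuba's question for unrestricted forcing. A homogeneous club carries information only while $\omega_1$ remains uncountable, and in fact $\varphi(c)$ is not forceably necessary over $V[c]$ for arbitrary forcing. Any forcing extension of $V[c]$ can be absorbed into a collapse extension $V[c][G]=V[G][c]$, where $\varphi(c)$ is false once more.

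\begin{question}[Usuba]
Is $\Box\MP(\R)$ consistent with a supercompact cardinal?
\end{question}

For cardinal-preserving forcing, I needed the ubiquitous ladder system to be on $\omega_1$, and a strongly compact cardinal may provide one only on a larger cardinal.

\begin{question}
Does a strongly compact cardinal refute the Necessary Maximality Principle for cardinal-preserving forcing?
\end{question}

Finally, the results above leave only a narrow range of universes for the principle for proper forcing. Such a universe must have an inner model with a Woodin cardinal, a mantle that fails weak covering, and a proper class of nonreflecting stationary sets.

\begin{question}
Is $\Box\MP_{\rm proper}(\R)$ consistent? If so, how does its strength compare with that of $\Box\MP(\R)$?
\end{question}

\end{document}
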